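\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\CC{{\mathbb C}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\Obro{{\O}bro}
\newcommand\sh{\mathrm{sh}}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\opp{opp}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\Neg{Neg}
\DeclareMathOperator\Pos{Pos}
\DeclareMathOperator\Ver{Vert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Short Relations in Smooth Fano Polytopes]{Smooth Fano Polytopes With Many Vertices Have Many Short Relations}
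\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vertices of a simplicial and reflexive $d$-polytope have small coordinates with respect to a
typical facet. On average at most $2d/\sqrt k$ of them have negative coordinates of total size $k$
or more, and this is optimal up to a constant factor. As a consequence, a $k$-neighborly smooth Fano
polytope has at most $d+2d/\sqrt k$ vertices. A smooth Fano polytope with more than $2d$ vertices
has two antipodal vertices, or a vertex which is the sum of two or three others. The polytopes with
exactly $2d$ vertices and no such relation are classified.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\RR^d$ be a lattice polytope with the origin in its interior. It is \emph{reflexive} if
each facet lies on a hyperplane $\langle u,x\rangle=1$ with $u$ integral. It is a \emph{smooth Fano
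polytope} if the vertices of every facet are a basis of $\ZZ^d$; then $P$ is simplicial and
reflexive. If a smooth Fano polytope has $n$ vertices, the integral linear relations among them form
a lattice of rank $\rho=n-d$, and this lattice determines $P$ up to a change of basis.

Smooth Fano polytopes correspond to toric Fano manifolds. The lattice of relations is the second
homology group of the manifold, and $\rho$ is its Picard number. We ask what a large Picard number
forces, where ``large'' may be any positive fraction of the dimension. The answer is that most
relations are generated by ones of bounded size. The following summarizes
Theorem~\ref{thm:sparse}, Corollary~\ref{cor:neighborly} and Theorem~\ref{thm:short}.

\begin{theorem*}
Let $P$ be a smooth Fano $d$-polytope with $n$ vertices.
\begin{enumerate}
\item For each integer $k\ge1$ there is a facet in whose coordinates all but at most $2d/\sqrt k$
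vertices have $\ell_1$-norm less than $2k$. If any $k$ vertices lie on a common facet, then
$n\le d+2d/\sqrt k$.
\item There are at least $n-2d$ linearly independent relations of the forms $v+v'=0$, $v+v'=t$ and
$v+v'+v''=t$ among distinct vertices. If there is no such relation, then $n\le 2d$, with equality
exactly for the direct sums of copies of one six-dimensional polytope. That polytope is polar to the
central $3\times4$ transportation polytope.
\end{enumerate}
\end{theorem*}

For $k=1$ the first part gives back Casagrande's bound $n\le3d$ \cite{Casagrande06}. Structural
results on polytopes with many vertices have so far stayed close to that bound. The cases $n=3d-1$
and $n=3d-2$ were classified by \Obro~\cite{Obro08} and by Assarf, Joswig and
Paffenholz~\cite{AJP}. Assarf and Nill~\cite{AN} proved that a hexagon splits off if $n=3d-r$ and
$d\ge15r^2+37r+2$, which requires $n\ge 3d-O(\sqrt d)$. He and Nill~\cite{HeNill} recently extended
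the inequality $\rho\le2d$ to all Gorenstein toric Fano varieties. The generalized Mukai inequality
$\rho(\iota-1)\le d$ is known in the toric case \cite{Casagrande06} and now in general
\cite{OpenAI}, but it says nothing if the pseudo-index $\iota$ equals one. Our results need no
assumption on $\iota$, and they apply in the whole range $(1+\varepsilon)d\le n\le 3d$.

The proofs in \cite{Obro08,AJP,AN} study one special facet. With respect to such a facet the
coordinates of all vertices are bounded in terms of $d$; see \cite{ObroAlg}. To obtain bounds which
do not depend on $d$ we fix a vertex and vary the facet instead. The coordinates of that vertex then
define a flow on the dual graph of $P$, and we estimate this flow across a sequence of cuts. This
refines Minkowski's relation between facet volumes and facet normals. Averaging over facet normals
also occurs in \cite{Casagrande06}, and the underlying weighted graph is that of
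Izmestiev~\cite{Izmestiev}. The second part of the theorem builds on the work of Nill~\cite{Nill05}
and \Obro~\cite{Obro08} on the vertices close to a facet.

We do not determine the exact maximum number of vertices of a $k$-neighborly smooth Fano polytope.
What remains open is stated as Conjecture~\ref{conj}.

\section{Lattice Polytopes}

Let $P$ be a simplicial and reflexive $d$-polytope. We identify each facet $F$ with its vertex set,
which is a basis of $\RR^d$, and we let $\vol(F)=|\det F|$. The dual basis is
$\{u_{F,e}\mid e\in F\}$, and $u_F=\sum_{e\in F}u_{F,e}$ is the integral outer normal vector. For a
vertex $v$ of $P$ we call
\[
a_F(v)\ =\ 1-\langle u_F,v\rangle
\qquad\text{and}\qquad
m_F(v)\ =\ \sum_{e\in F}\max\{0,-\langle u_{F,e},v\rangle\}
\]
the \emph{depth} and the \emph{mass} of $v$ with respect to $F$. The depth is a nonnegative integer,
and it vanishes exactly for $v\in F$. For $v\notin F$ the coordinates of $v$ have a nonpositive sum,
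so their $\ell_1$-norm is at most $2m_F(v)$. Here is our first main result.

\begin{theorem}\label{thm:sparse}
Let $P$ be a simplicial and reflexive $d$-polytope, and let $k\ge1$. Choose a facet $F$ at random
with probability proportional to $\vol(F)$. Then the expected number of vertices $v$ with
$m_F(v)\ge k$ is at most $2d/\sqrt k$.
\end{theorem}

For integers $k\ge1$ and $d\ge4k$ the bound is attained up to a constant factor, even by smooth Fano
polytopes.

\begin{example}\label{ex:sharp}
Let $y=e_1+\dots+e_{2k}$, and let $Q=\conv\{\pm e_1,\dots,\pm e_{2k},y\}$ be the pseudo del Pezzo
polytope; see \cite[\S V.8]{Ewald96}. Its polar is the cube $[-1,1]^{2k}$ cut by $\sum x_i\le1$. The
facets of $Q$ which miss $y$ correspond to the sign vectors with at least $k$ minus signs. There are
at least $4^k/2$ of them, and $y$ has mass at least $k$ with respect to each. The number of facets
through $y$ is $k\binom{2k}{k}\le\sqrt k\,4^k$. So a fraction of at least $1/(3\sqrt k)$ of the
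facets misses $y$.

Now add the vertices $e_i$ and $y-e_i$ for $2k<i\le d$. This iterated skew bipyramid is a smooth
Fano polytope; see \cite[\S2]{AJP}. Each facet consists of a facet of $Q$ and one vertex from every
new pair. If it misses $y$, then the other vertex of every new pair has mass larger than $k$. Hence
the expectation in Theorem~\ref{thm:sparse} is at least $(d-2k)/(3\sqrt k)$.
\end{example}

For the rest of this section $P$ is a smooth Fano polytope with $n$ vertices. Let
\[
\Lambda\ =\ \Bigl\{\lambda\in\ZZ^{\Ver P}\ \Big|\ \sum_v\lambda_v v=0\Bigr\}
\]
be its lattice of relations, of rank $\rho=n-d$. Following Batyrev~\cite{Batyrev91}, a
\emph{primitive collection} is a minimal set $C$ of vertices which is contained in no facet. The sum
of its elements is, in a unique way, a nonnegative integral combination $\sum b_ww$ of vertices on a
common facet. The equation $\sum_{v\in C}v=\sum b_ww$ is the \emph{primitive relation} of $C$. We
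write $\Lambda_k$ for the subgroup of $\Lambda$ generated by the primitive relations with $|C|\le k$.
The polytope is \emph{$k$-neighborly} if every set of at most $k$ vertices lies on a facet, that is,
if $\Lambda_k=0$.

\begin{corollary}\label{cor:neighborly}
For every integer $k\ge1$ the group $\Lambda/\Lambda_k$ is generated by at most $2d/\sqrt k$
elements. In particular, a $k$-neighborly smooth Fano $d$-polytope has at most $d+2d/\sqrt k$
vertices, and every smooth Fano $d$-polytope has a primitive collection with at most $4(d/\rho)^2+1$
elements.
\end{corollary}

The next two examples show how large $\rho$ can be in the $k$-neighborly case. Both use the following
consequence of polarity. Let $v_1,\dots,v_n$ be lattice vectors such that the inequalities
$\langle x,v_i\rangle\le1$ define a polytope. Suppose that at each of its vertices the tight $v_i$
form a lattice basis, and that any $k\ge1$ of the inequalities can be made tight together. Then the
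$v_i$ are the $n$ vertices of a $k$-neighborly smooth Fano polytope.

\begin{example}\label{ex:transport}
Let $p=k+1$ and $q=k+2$. Take the lattice $\ZZ^{p\times q}$ modulo the indicator matrices of the
rows and the columns, and let $T_k$ be the convex hull of the classes of the $pq$ unit matrices. The
substitution $x_{ij}\mapsto1-x_{ij}$ turns its polar into the \emph{central transportation polytope}
of nonnegative matrices with row sums $q$ and column sums $p$; see Klee and Witzgall~\cite{KW}. Since
$p$ and $q$ are coprime, the support of each vertex is a spanning tree of $K_{p,q}$. The unit
matrices outside a spanning tree give a lattice basis.

By the supply and demand theorem, a given set of entries can vanish unless it contains a rectangle
$I\times J$ with $|I|q+|J|p>pq$. A nonempty rectangle with at most $k$ entries has $|I|+|J|\le p$, so
it is no obstruction. Thus $T_k$ is a $k$-neighborly smooth Fano polytope with
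\[
d\ =\ k(k+1)\qquad\text{and}\qquad \rho\ =\ 2k+2\ =\ 2d/k\,.
\]
The polytope $T_1$ is the del Pezzo hexagon, and $T_2$ has dimension six and twelve vertices.
\end{example}

One might now expect $k\rho\le2d$ in general. However, the ratio $k\rho/d$ is unbounded.

\begin{example}\label{ex:girth}
We use polytopes of directed graphs, as in Higashitani~\cite{Higashitani}. Take a connected
$4$-regular graph of girth at least $g\ge 3$ \cite{ES}, with $E$ edges and an Eulerian orientation.
Let $W=2^{E+1}$, and subdivide the $i$-th arc into a directed path of $W+2^i$ arcs, for
$1\le i\le E$. To each arc of the new graph assign the vector $e_{\rm head}-e_{\rm tail}$ in the
lattice of integer vectors with coordinate sum zero.

The inequalities $x_{\rm head}-x_{\rm tail}\le1$ define a polytope modulo constants, because the
graph is strongly connected. No cycle has equally many forward and backward arcs. So the tight arcs
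at each vertex form a spanning tree, and hence a lattice basis. A set $S$ of arcs can be made tight
unless some cycle has more backward than forward arcs, with all its backward arcs in $S$. Every cycle
has more than $gW$ arcs. We obtain a $k$-neighborly smooth Fano polytope with $k=gW/2$,
$\rho=E/2+1$ and $d<2WE$. Hence $k\rho/d>g/8$.
\end{example}

We call a relation \emph{short} if it has one of the forms
\[
v+v'=0\,,\qquad v+v'=t\,,\qquad v+v'+v''=t
\]
with pairwise distinct vertices. Let $\Lambda_{\sh}$ be the subgroup generated by the short
relations. The \emph{direct sum} of two smooth Fano polytopes is their convex hull after placing them
in complementary coordinate subspaces. Casagrande~\cite{Casagrande06} showed that the direct sums of
copies of $T_1$ are the only smooth Fano polytopes with $3d$ vertices. Our second main result gives
$T_2$ the same role at $2d$ vertices.

\begin{theorem}\label{thm:short}
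For every smooth Fano $d$-polytope $P$ the group $\Lambda/\Lambda_{\sh}$ is generated by at most $d$
elements. If $P$ has no short relation, then it has at most $2d$ vertices. The smooth Fano
$d$-polytopes with $2d$ vertices and no short relation are, up to lattice equivalence, exactly the
direct sums of copies of $T_2$. In particular, they exist only if $6$ divides $d$.
\end{theorem}

\begin{remark}\label{rem:T2}
Let us check that these direct sums have no short relation. The relations of $T_2$ are the $3\times4$
matrices of the form $(r_i+c_j)$. Consider a nonzero one with at most four nonzero entries. If it had
neither a zero row nor a zero column, then two rows would have a single nonzero entry each, in
different columns. This is impossible, since any two rows differ by a constant vector. If there is a
zero row, every row is constant, and likewise for columns. So the relation is a multiple of one row
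or one column. A relation of a direct sum restricts to a relation of each summand, so the same
description holds there. None of these relations is short.
\end{remark}

Let $c(k)$ be the supremum of $\rho/d$ over all $k$-neighborly smooth Fano polytopes. The results
above give $2/k\le c(k)\le2/\sqrt k$, and $k\,c(k)$ is unbounded. In Remark~\ref{rem:constant} we
will see that $c(2)\le5/4$. We expect the examples to be closer to the truth.

\begin{conjecture}\label{conj}
We have $c(2)=1$, and $c(k)=k^{-1+o(1)}$ for $k\to\infty$.
\end{conjecture}

By Example~\ref{ex:sharp} the second statement cannot come from an improvement of
Theorem~\ref{thm:sparse} alone.

\section{Toric Varieties}

We refer to Cox, Little and Schenck~\cite{CLS} for the following dictionary. The cones over the faces
of a smooth Fano polytope $P$ define a toric Fano manifold $X=X_P$, and direct sums correspond to
products. Each vertex $v$ gives an invariant prime divisor $D_v$. Some of these divisors have a common
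point if and only if their vertices lie on a common facet. The group $H_2(X,\ZZ)$ is identified with
$\Lambda$ by taking intersection numbers with the $D_v$.

The rational cohomology ring of $X$ is the symmetric algebra of $H^2(X,\QQ)$ modulo the products
$\prod_{v\in C}D_v$ over the primitive collections $C$. So $P$ is $k$-neighborly exactly when this
ring has no relation of degree at most $k$. The manifold $X_{T_2}$ is a quotient of $(\PP^2)^4$ by
$(\CC^*)^2$ in the sense of geometric invariant theory. Corollary~\ref{cor:neighborly} and
Theorem~\ref{thm:short} now read as follows.

\begin{corollary}
Let $X$ be a toric Fano manifold of dimension $d$ and Picard number $\rho$.
\begin{enumerate}
\item The classes of the primitive collections with at most $k$ elements span a subspace of
codimension at most $2d/\sqrt k$ in $H_2(X,\QQ)$.
\item If the cup product $\operatorname{Sym}^kH^2(X,\QQ)\to H^{2k}(X,\QQ)$ is injective, then
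$\rho\le2d/\sqrt k$.
\item If $\rho\ge d$, then either the ray generators of the fan satisfy a short relation, or
$X\cong(X_{T_2})^{d/6}$.
\end{enumerate}
\end{corollary}

\section{Simplicial and Reflexive Polytopes}

\subsection{Neighboring Facets}

Let $P$ be simplicial and reflexive, let $F$ be a facet, and let $e\in F$. The ridge
$R=F\setminus\{e\}$ lies in exactly one other facet $F'=R\cup\{z\}$. We write $z=\opp(F,e)$, and we
say that $F'$ is obtained by \emph{pivoting} at $e$.

Both $\vol(F)\,u_{F,e}$ and $\vol(F')\,u_{F',z}$ agree with the linear form $\det(R,\cdot)$ up to
sign. The vertices $e$ and $z$ lie on different sides of the linear span of $R$. Therefore
\begin{equation}\label{eq:antisym}
\vol(F)\,u_{F,e}\ =\ -\vol(F')\,u_{F',z}\,.
\end{equation}
Evaluating on the basis $F$ shows that $u_{F'}=u_F-a_{F'}(e)\,u_{F,e}$, as in
\cite[Lem.~1]{Obro08}. So every vertex $v$ satisfies
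\begin{equation}\label{eq:depth}
a_{F'}(v)\ =\ a_F(v)+a_{F'}(e)\,\langle u_{F,e},v\rangle\,,\qquad\text{where } a_{F'}(e)\ge1\,.
\end{equation}

\subsection{The Flow of a Vertex}

Fix a vertex $v$, and let $V(v)$ be the sum of $\vol(F)$ over the facets which contain $v$.

\begin{lemma}\label{lem:flow}
We have
\[
\sum_{F\not\ni v}\vol(F)\,(a_F(v)-1)\ =\ V(v)\,,
\]
and for every integer $j\ge1$ we have
\[
\sum_{F\,:\,a_F(v)=j}\vol(F)\,m_F(v)\ \le\ V(v)\,.
\]
\end{lemma}

\begin{proof}
If $F'$ is obtained from $F$ by pivoting at $e$, let
$\varphi(F,F')=-\vol(F)\langle u_{F,e},v\rangle$. By \eqref{eq:antisym} we have
$\varphi(F',F)=-\varphi(F,F')$. By \eqref{eq:depth} the number $\varphi(F,F')$ is positive if and
only if $a_{F'}(v)<a_F(v)$. Summing over the neighbors of $F$ gives
\[
\sum_{F'}\varphi(F,F')\ =\ -\vol(F)\langle u_F,v\rangle\ =\ \vol(F)\,(a_F(v)-1)\,.
\]
Let $S_j$ be the set of facets with $a_F(v)\ge j$. When we sum over $F\in S_j$, the terms with
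$F'\in S_j$ cancel in pairs. Hence
\begin{equation}\label{eq:cut}
\sum_{F\in S_j}\vol(F)\,(a_F(v)-1)\ =\ \sum_{F\in S_j,\ F'\notin S_j}\varphi(F,F')\,.
\end{equation}
For $j=0$ the right hand side is empty, and this is the first claim.

Now let $j\ge1$. By the first claim the left hand side of \eqref{eq:cut} is at most $V(v)$. Every
term on the right is positive. If $a_F(v)=j$, then each neighbor $F'$ with $\varphi(F,F')>0$ lies
outside $S_j$, and these terms add up to $\vol(F)\,m_F(v)$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Fix $v$. For $j\ge1$ let $q_j$ be the sum of $\vol(F)$ over the facets with $a_F(v)=j$ and
$m_F(v)\ge k$. Facets through $v$ play no role, as they have $m_F(v)=0$. Lemma~\ref{lem:flow} gives
\[
\sum_{j\ge1}(j-1)\,q_j\ \le\ V(v)\qquad\text{and}\qquad q_j\ \le\ V(v)/k\,.
\]
For real $\tau\ge1$ let $h(\tau)=\sum_{i\ge0}\max\{0,\tau-i\}$. From
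$\tau\le(j-1)+\max\{0,\tau-(j-1)\}$ we get
\begin{equation}\label{eq:tau}
\tau\sum_{j\ge1}q_j\ \le\ \Bigl(1+\frac{h(\tau)}{k}\Bigr)V(v)\,.
\end{equation}
We have $h(1)=1$, and $h$ is piecewise linear with slope $\lceil\tau\rceil\le2\tau$. Thus
$h(\tau)\le\tau^2$. Choosing $\tau=\sqrt k$ yields $\sum_jq_j\le2V(v)/\sqrt k$. It remains to sum
over $v$ and to use $\sum_vV(v)=d\sum_F\vol(F)$.
\end{proof}

\subsection{Primitive Relations}

Now let $P$ be smooth Fano, and let $F$ be a facet. For a vertex $v\notin F$ let
$\beta_{F,v}\in\Lambda$ be the relation supported on $F\cup\{v\}$ which has coefficient one at $v$.
Since $F$ is a lattice basis, these $\rho$ relations are a basis of $\Lambda$. For a nonnegative
vector $\mu\in\ZZ^{\Ver P}$ we write $|\mu|$ for the sum of its entries.

\begin{lemma}\label{lem:reduce}
Let $\lambda=\mu-\nu\in\Lambda$ with $\mu,\nu$ nonnegative and integral, and $|\mu|,|\nu|\le k$. Then
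$\lambda\in\Lambda_k$.
\end{lemma}

\begin{proof}
Suppose that the support of $\mu$ contains a primitive collection $C$, with primitive relation
$\sum_{v\in C}v=\sum b_ww$. Then $|C|\le k$. Choose a facet $G$ which contains all $w$ with $b_w>0$.
As $C\not\subseteq G$, applying $u_G$ gives $\sum b_w<|C|$. So subtracting the primitive relation
keeps $\mu$ nonnegative and lowers $|\mu|$.

After finitely many such steps $\mu$ is supported on a facet, and we treat $\nu$ in the same way. The
two resulting vectors represent the same lattice point in the face fan, so they are equal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:neighborly}]
By Theorem~\ref{thm:sparse} there is a facet $F$ for which at most $2d/\sqrt k$ vertices have mass
$k$ or more. The positive entries of $\beta_{F,v}$ add up to $m_F(v)+1$, and the negative ones have
total size at most $m_F(v)$. Masses are integers here. So Lemma~\ref{lem:reduce} shows that
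$\beta_{F,v}\in\Lambda_k$ whenever $m_F(v)<k$. This proves the first claim. For the other two, note
that $\Lambda_k\ne0$ as soon as $2d/\sqrt k<\rho$.
\end{proof}

\begin{remark}\label{rem:constant}
Other choices of $\tau$ in \eqref{eq:tau} give slightly better constants. For $k=2$ and $\tau=2$ we
obtain $c(2)\le5/4$.
\end{remark}

\section{Smooth Fano \texorpdfstring{$d$}{d}-Polytopes With \texorpdfstring{$2d$}{2d} Vertices}

In this section $P$ is a smooth Fano $d$-polytope, and we prove Theorem~\ref{thm:short}. When the
facet $F$ is clear we write $a(v)=a_F(v)$ and $v_e=\langle u_{F,e},v\rangle$. We also let
\[
\Neg(v)=\{e\in F\mid v_e<0\}\qquad\text{and}\qquad\Pos(v)=\{e\in F\mid v_e>0\}\,.
\]

\subsection{Vertices of Depth One and Two}

Let $z=\opp(F,e)$. By \eqref{eq:antisym} we have $z_e=-1$. After pivoting at $e$, a vertex $v$ has the
expansion and the depth
\begin{equation}\label{eq:pivot}
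v\ =\ -v_e\,z+\sum_{f\in F\setminus\{e\}}(v_f+v_ez_f)\,f\,,\qquad a_{F'}(v)\ =\ a(v)+a(z)\,v_e\,.
\end{equation}
In particular, nothing changes if $v_e=0$. If $v\notin F$ and $v\ne z$, then $a_{F'}(v)\ge1$. This
has two consequences; the first goes back to Nill~\cite[Lem.~5.5]{Nill05}.

A vertex $z$ of depth one is opposite to every $e\in\Neg(z)$, so its negative coordinates equal $-1$.
We call $\Neg(z)$ the \emph{block} of $z$. Blocks are nonempty and pairwise disjoint. The positive
coordinates of $z$ add up to $|\Neg(z)|$.

A vertex $w$ of depth two also has all its negative coordinates equal to $-1$. Each $e\in\Neg(w)$
lies either in a block or in the set
\[
O(w)\ =\ \{e\in F\mid\opp(F,e)=w\}\ \subseteq\ \Neg(w)\,.
\]
We say that $w$ is \emph{attached} to a vertex $z$ of depth one if $\Neg(w)$ meets the block of $z$.
In this case we let
\[
A(w)\ =\ \Neg(w)\cap\Neg(z)\qquad\text{and}\qquad B(w)\ =\ \{f\in F\mid w_f<z_f\}\,.
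\]
The notation is justified by the first part of the next lemma, which is due to
\Obro~\cite[Lem.~5]{Obro08}.

\begin{lemma}\label{lem:attached}
Let $w$ be a vertex of depth two which is attached to $z$.
\begin{enumerate}
\item The vertex $w$ is attached to no other vertex. Hence $\Neg(w)=A(w)\cup O(w)$.
\item After pivoting at any $e\in A(w)$, the vertex $w$ has depth one and block $B(w)$.
\item We have $B(w)\subseteq\Pos(z)\cup O(w)$ and $|A(w)|+|B(w)|\ge|\Neg(z)|+1$.
\item If $w'\ne w$ is also attached to $z$, then $A(w)\times B(w)$ and $A(w')\times B(w')$ are
disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Pivot at $e\in\Neg(w)\cap\Neg(z)$. By \eqref{eq:pivot} the vertex $w$ now has depth one, and
\begin{equation}\label{eq:wz}
w\ =\ z+\sum_{f\ne e}(w_f-z_f)\,f\,.
\end{equation}
This proves (2).

Suppose that some $f\in\Neg(w)$ lies in the block of $z'\ne z$. Then $z_f\ge0$. The new coordinate
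$-1-z_f$ of $w$ is at least $-1$, so $z_f=0$. By symmetry $z'_e=0$. After the pivot, $f$ therefore
lies in the blocks of both $w$ and $z'$. This contradiction proves (1).

Let $f\in B(w)$ with $z_f\le0$. Then $w_f=-1$ and $z_f=0$, so $f\in O(w)$ by (1). In \eqref{eq:wz}
the coefficients of $z$ and of all $f\in\Neg(z)\setminus A(w)$ are positive, and the positive
coefficients add up to $|B(w)|$. This proves (3).

Finally, if $e\in A(w)\cap A(w')$, then $B(w)$ and $B(w')$ are two blocks of the same facet by (2).
So they are disjoint, which is (4).
\end{proof}

\subsection{The Inequality}

Call a vertex $v\notin F$ \emph{redundant} if $\beta_{F,v}$ is a short relation, or if $v$ has depth
two, $O(v)=\emptyset$ and $|B(v)|=1$. Here a vertex of depth two with $O(v)=\emptyset$ is attached to
some vertex, since $\Neg(v)\ne\emptyset$. Let $G(F)$ be the set of vertices outside $F$ which are not
redundant. Observe that $\beta_{F,v}$ is short if $v$ has mass one, and also if $v$ has depth two and
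mass two.

\begin{lemma}\label{lem:generate}
The relations $\beta_{F,v}$ with $v\in G(F)$ generate $\Lambda/\Lambda_{\sh}$. If $P$ has no short
relation, then no vertex is redundant.
\end{lemma}

\begin{proof}
Let $w$ be attached to $z$ with $|B(w)|=1$, and pivot at an element of $A(w)$ to get a facet $F'$.
Then $w$ has mass one with respect to $F'$. So $\beta_{F,w}-\beta_{F,z}=\beta_{F',w}$ is short.
Moreover, either $\beta_{F,z}$ is short or $z\in G(F)$. Both claims follow.
\end{proof}

\begin{proposition}\label{prop:local}
Every facet $F$ satisfies
\[
\sum_{v\in G(F)}\bigl(3-a(v)\bigr)\ \le\ d\,.
\]
If $P$ has no short relation and equality holds, then:
\begin{enumerate}
\item[(E1)] every vertex has depth at most three;
\item[(E2)] the blocks and the sets $O(w)$ partition $F$, and $|O(w)|\le1$ for all $w$ of depth two;
\item[(E3)] to each $z$ of depth one there are attached exactly $|\Neg(z)|-2$ vertices $w$ with
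$O(w)=\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z$ have depth one, and let $m=|\Neg(z)|$. Let $r$ be the number of vertices $w\in G(F)$ with
$O(w)=\emptyset$ which are attached to $z$. Each of them has $|A(w)|\ge3$ and $|B(w)|\ge2$, as it is
not redundant. By Lemma~\ref{lem:attached} the rectangles $A(w)\times B(w)$ are disjoint subsets of
$\Neg(z)\times\Pos(z)$, which has at most $m^2$ elements.

If $m\le2$, then $r=0$. If $m=3$, each rectangle has at least six elements, so $r\le1$. If $m\ge4$,
each rectangle has at least $2(|A(w)|+|B(w)|)-4\ge2(m-1)$ elements, so $r\le m^2/(2m-2)<m-1$. Thus
$r\le m-2$ whenever $m\ge2$. For $m=1$ the vertex $z$ is redundant. In every case $z$ and these $r$
vertices contribute at most $m$ to the sum.

Each other vertex $w\in G(F)$ of depth two contributes $1\le|O(w)|$. Deeper vertices contribute at
most zero. The blocks and the sets $O(w)$ are disjoint subsets of $F$, so the sum is at most $d$.
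Equality requires equality in each estimate, and this gives (E1)--(E3).
\end{proof}

Let $v_P$ be the sum of all vertices of $P$. For every facet we have
\begin{equation}\label{eq:special}
\sum_{v\notin F}\bigl(a(v)-1\bigr)\ =\ d-\langle u_F,v_P\rangle\,.
\end{equation}
Choose $F$ \emph{special} in the sense of \Obro~\cite{Obro08}, that is, with $v_P$ in the cone over
$F$. Then \eqref{eq:special} is at most $d$, and all its terms are nonnegative. Adding
Proposition~\ref{prop:local} gives $2|G(F)|\le2d$. In view of Lemma~\ref{lem:generate} this proves
the first two claims of Theorem~\ref{thm:short}.

\subsection{The Case of Equality}

From now on $P$ has $2d$ vertices and no short relation. For every facet $F$ the set $G(F)$ consists
of all $d$ vertices outside $F$. Proposition~\ref{prop:local} shows that the sum \eqref{eq:special}
is at least $d$, so $\langle u_F,v_P\rangle\le0$. As this holds for all facets, $v_P=0$. Therefore
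(E1)--(E3) hold for every facet.

Since there is no short relation, every block has at least two elements, and every vertex $w$ of
depth two has $|\Neg(w)|\ge3$. By (E2) and Lemma~\ref{lem:attached}, each such $w$ is attached to a
vertex, and
\begin{equation}\label{eq:AB}
|A(w)|\ge2\qquad\text{and}\qquad|B(w)|\ge2\,.
\end{equation}

\begin{lemma}
The vertex set of $P$ is partitioned into triples with sum zero.
\end{lemma}

\begin{proof}
Let $v$ be a vertex, and choose $F$ such that $a_F(v)$ is maximal. By \eqref{eq:depth} no coordinate
of $v$ is positive, and by (E1) the coordinates add up to $-1$ or $-2$. We cannot have $v=-e$, as
that is a short relation. We cannot have $v=-2e$, as $v$ is part of a lattice basis. So $v+e+f=0$ for
distinct $e,f\in F$. If also $v+e'+f'=0$, then applying $u_F$ shows $e',f'\in F$, and hence
$\{e',f'\}=\{e,f\}$.
\end{proof}

With respect to any facet the depths in a triple add up to three. We say that the triple is of
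\emph{type} I, II or III if they are $(3,0,0)$, $(1,2,0)$ or $(1,1,1)$, respectively.

Let $(z,w,j)$ be of type II, listed with depths $1,2,0$. We have $w=-z-j$, and all coordinates of $z$
and $w$ are at least $-1$. So all of them lie in $\{-1,0,1\}$, and $z_j\le0$. It follows that
$|\Pos(z)|=|\Neg(z)|$ and
\begin{equation}\label{eq:typeII}
\Pos(w)=\Neg(z)\setminus\{j\}\,,\qquad
\Neg(w)=\begin{cases}\Pos(z)&\text{if } j\in\Neg(z)\,,\\ \Pos(z)\sqcup\{j\}&\text{otherwise}\,.\end{cases}
\end{equation}

\begin{lemma}\label{lem:noIII}
Some facet has no triple of type III.
\end{lemma}

\begin{proof}
Choose $F$ with as few triples of type III as possible, and suppose that $\{z_1,z_2,z_3\}$ is one.
Pivoting at $e\in\Neg(z_1)$ moves $z_1$ into the facet. By minimality a new triple of type III must
appear. This can only be the triple of $e$, and $e$ must be its only vertex in $F$. So that triple is
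of type II with respect to $F$, say $(z,w_e,e)$.

Blocks are disjoint, so $e\notin\Neg(z)$. By \eqref{eq:typeII} we get $e\in\Neg(w_e)$, and thus the
vertex $w_e$ is attached to $z_1$. The nonempty set $\Pos(z_1)$ lies in $\Neg(z_2)\cup\Neg(z_3)$.
Hence it is disjoint from $\Pos(w_e)\subseteq\Neg(z)$, and so $\Pos(z_1)\subseteq B(w_e)$. By
Lemma~\ref{lem:attached}(4) the sets $A(w_e)$, for $e\in\Neg(z_1)$, are pairwise disjoint subsets of
$\Neg(z_1)$. By \eqref{eq:AB} each has at least two elements, which is impossible.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $F$ be a facet with no triple of type III. Then the triples of type II come in pairs $(z,w,j)$,
$(z^*,w^*,j^*)$ such that
\begin{equation}\label{eq:shape}
z\ =\ -j^*-c+c^*+o\qquad\text{and}\qquad z^*\ =\ -j-c^*+c+o^*\,,
\end{equation}
where $K=\{j,j^*,c,c^*,o,o^*\}=\Neg(w)\cup\Neg(w^*)$ has six elements. The sets $K$ of all pairs
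partition $F$.
\end{lemma}

\begin{proof}
All vertices of depth one or two belong to triples of type II. For such a triple $s=(z,w,j)$ let
$s^*$ be the triple of the vertex to which $w$ is attached. By \eqref{eq:typeII} we have $s^*\ne s$.
Write $s^*=(z^*,w^*,j^*)$ and $s^{**}=(z',w',j')$.

We first show that $s^{**}=s$. Suppose not. By \eqref{eq:typeII} and Lemma~\ref{lem:attached}(1),
\[
\Pos(z^*)\ \subseteq\ \Neg(w^*)\ \subseteq\ \Neg(z')\cup O(w^*)\,.
\]
The set on the right is disjoint from $\Neg(z)\supseteq\Pos(w)$. Hence $\Pos(z^*)\subseteq B(w)$.
Since $|\Pos(z^*)|\ge2$ and $|O(w^*)|\le1$, there is some $f\in\Pos(z^*)\cap\Neg(z')$.

Let $e\in A(w)\subseteq\Neg(z^*)$. After pivoting at $e$ the vertex $f$ lies in the block of $w$. If
$z'_e=0$, it would still lie in the block of $z'$ as well. Further, $z'_e\ge0$ because $z'\ne z^*$.
So $e\in\Pos(z')\subseteq\Neg(w')$. Thus $w'\ne w$ is attached to $z^*$, and $e\in A(w)\cap A(w')$.
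By Lemma~\ref{lem:attached}(4) the set $B(w')$ is disjoint from $B(w)\supseteq\Pos(z^*)$. Then
$B(w')\subseteq O(w')$ by Lemma~\ref{lem:attached}(3), in contradiction to \eqref{eq:AB} and (E2).

So the triples come in pairs, and $w$ is the only vertex attached to $z^*$. Abbreviate $N=\Neg(z)$,
$N^*=\Neg(z^*)$, $O=O(w)$ and $O^*=O(w^*)$. By (E2) and (E3) we have $|N^*|+|O|=3=|N|+|O^*|$. As
$\Neg(w)$ and $\Neg(w^*)$ have at least three elements each,
\[
\Neg(w)=N^*\cup O\qquad\text{and}\qquad\Neg(w^*)=N\cup O^*\,.
\]
Comparing with \eqref{eq:typeII}, we see that $j\in N$ if and only if $|N|=3$, that is,
$O^*=\emptyset$. So the set $O^*\cup(N\cap\{j\})$ has exactly one element. All coordinates of $z^*$
are at most one, and therefore
\[
B(w)\ \subseteq\ O\cup\bigl(\Pos(z^*)\setminus\Pos(w)\bigr)\ \subseteq\ O\cup O^*\cup(N\cap\{j\})\,.
\]
Now $|B(w)|\ge2$ forces $O=\{o\}$ for some $o$, and by symmetry $O^*=\{o^*\}$. Then $j\notin N$ and
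$B(w)=\{o,o^*\}$, so $o^*\in\Pos(z^*)$. By symmetry $o\in\Pos(z)$.

By \eqref{eq:typeII} we have $\Pos(z)\sqcup\{j\}=N^*\cup\{o\}$. Hence $N^*=\{j,c^*\}$ and
$\Pos(z)=\{c^*,o\}$ for some $c^*$. In the same way $N=\{j^*,c\}$ and $\Pos(z^*)=\{c,o^*\}$. This is
\eqref{eq:shape}. The last claim is (E2).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:short}]
Choose $F$ as in Lemma~\ref{lem:noIII}, and consider one pair from Lemma~\ref{lem:pairs}. The
vertices $c,c^*,o,o^*$ belong to triples of type I, and it remains to find these. Let $\{c,f,y\}$ be
the triple of $c$, with $f\in F$. Clearly $f\ne c,j,j^*$.

Pivot at $c$, whose opposite vertex is $z$, to get a facet $F'$. Every triple keeps a vertex in $F'$,
so Lemma~\ref{lem:pairs} applies to $F'$, too. With respect to $F'$ the vertex
\[
y\ =\ -c-f\ =\ z+j^*-c^*-o-f
\]
has depth two. Its coordinates are at least $-1$, so $f\ne c^*,o$.

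Suppose that $f$ lies in the set $K'$ of a different pair for $F$. The vertices of that pair have
$c$-coordinate zero. So they also form a pair for $F'$, with the same set $K'$. But $y$ belongs to
another pair for $F'$, whose set contains $\Neg(y)$ and hence $f$. This contradicts the disjointness
in Lemma~\ref{lem:pairs}.

We conclude that $f=o^*$. By symmetry $c^*$ and $o$ lie in a common triple. Thus the vertices of $P$
fall into groups of twelve, namely
\[
j,\ j^*,\ c,\ c^*,\ o,\ o^*,\quad z,\ z^*,\quad -z-j,\ -z^*-j^*,\quad -c-o^*,\ -c^*-o\,,
\]
with $z$ and $z^*$ as in \eqref{eq:shape}. Each group lies in the span of its set $K$, and these sets
partition the lattice basis $F$. So $P$ is a direct sum of copies of one six-dimensional polytope,
which does not depend on $P$. By Remark~\ref{rem:T2} this conclusion applies to $T_2$, so that
polytope is lattice equivalent to $T_2$. The same remark gives the converse.
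\end{proof}

\end{document}
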